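\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{Genuine tripartite nonlocality of analog Hawking radiation\\ at arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sonic black hole in a Bose-Einstein condensate radiates into three channels. The usual signatures of its quantum nature, from Cauchy-Schwarz violation to pseudo-spin Bell tests, disappear when the condensate is heated. We prove that the radiation is nevertheless genuinely tripartite nonlocal, in the sense of Svetlichny, at every temperature. We first show that, for any state of three bosonic modes, quadratic correlations bound the fraction $w$ of the statistics that bilocal models can reproduce. For Hawking radiation the bound reads $w\leq 270(2\nu+1)/N$, where $N$ is the weakest of the spontaneous spectra and $\nu$ is the occupation of the anomalous incoming channel. The state need not be Gaussian, incoherent or stationary, and the other two incoming channels are unrestricted. For $\nu\geq1/2$ the bound is optimal up to a constant factor. In any black hole created by an external potential, and in the flat profile, $w$ tends to zero with the frequency, and for thermal states it is exponentially small in the inverse frequency.
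\end{abstract}

\section{Introduction}

An atomic condensate that accelerates from subsonic to supersonic flow emits phonons by the mechanism that Hawking found for gravitational black holes \cite{Hawking,Unruh}. Correlations due to this emission have been measured \cite{Steinhauer2016,deNova2019}. Since the horizon also amplifies thermal phonons, one needs signatures that tell quantum emission from amplified noise.

De Nova, Sols and Zapata proposed the violation of Cauchy-Schwarz (CS) inequalities for this purpose \cite{deNova2014,deNova2015}. Their analysis is collected in Chapter 3 of Ref.~\cite{Thesis}, which is our starting point. They showed that, for Gaussian states that are incoherent in the incoming channels, CS violation is equivalent to the entanglement of a pair of outgoing modes, the criterion used in Refs.~\cite{Busch,Finazzi}. They also found two limitations. The violation ends at a frequency-dependent temperature. In a warm condensate it is absent from the low-frequency peak, where the emission is strongest.

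Later work considered measures of entanglement \cite{Isoard,Chandran} and all three outgoing channels. Isoard \emph{et al.} found genuine tripartite entanglement \cite{Isoard}. The strongest signature obtained so far is due to Ciliberto \emph{et al.} \cite{Ciliberto}, who used pseudo-spin observables to violate Bell inequalities, including the Svetlichny inequality for genuine tripartite nonlocality \cite{Svetlichny}. This violation is very sensitive to heat: at any nonzero temperature, all their three-spin correlations vanish in the low-frequency limit. A similar fragility is known for general three-mode Gaussian states. Pure states can approach the maximal Svetlichny violation \cite{Xu}, but no violation is found with displaced parities when the purity is below $0.86$ \cite{Adesso}.

Here we show that, for Hawking radiation, the fragility comes from the choice of observables. We construct a Bell test that the low-frequency radiation violates at every temperature. The fraction of the statistics that bilocal models can explain tends to zero with the frequency, so the nonlocality is \emph{full} in the sense of Refs.~\cite{EPR2,Almeida,Aolita}. The only property of the quantum state that we use is one mean occupation number.

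The construction combines three ideas from quantum information. Periodically coarse-grained quadratures can be mutually unbiased \cite{Tasca,Paul}. Three pure states with overlaps at most $1/2$ admit a measurement that always rules out one of them \cite{CFS}. Such exclusion measurements yield full bipartite nonlocality, as Renner \emph{et al.} recently showed in finite dimension \cite{Renner}. What we add is a noise-tolerant version for bosonic modes, which turns second moments into a bound on tripartite nonlocality for an arbitrary state, and its application to sonic horizons.

Section \ref{sec:model} introduces the model. In Sec.~\ref{sec:general} we derive the general bound for three modes, and in Sec.~\ref{sec:hawking} we apply it to Hawking radiation and show that its scaling is optimal. Section \ref{sec:exp} examines what an experiment would require, and Sec.~\ref{sec:conclusions} concludes. Appendix \ref{app:low} proves the low-frequency estimates needed in the main text.

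\section{Physical model}\label{sec:model}

\subsection{Black-hole configurations}

We follow the notation of Ref.~\cite{Thesis} and set $\hbar=m=k_B=1$. The background is a stationary solution $\Psi_0(x)$ of the one-dimensional Gross-Pitaevskii equation, with density $n(x)>0$, flow velocity $v(x)$, current $J=nv>0$ and sound speed $c(x)=\sqrt{g(x)n(x)}$. The coupling $g$ and the potential are piecewise continuous, and the potential may include finitely many delta barriers. We assume that $n$ and $c$ tend to positive limits upstream ($u$, $x\to-\infty$) and downstream ($d$, $x\to\infty$), that the deviations from these limits are integrable, and that
\begin{equation}
v_u<c_u,\qquad v_d>c_d .
\end{equation}
This includes the flat-profile, delta-barrier, waterfall and resonant configurations of Refs.~\cite{Larre,Thesis}.

Fluctuations are treated in the Bogoliubov approximation. As usual, the flow is taken to be stable, with a well-defined scattering matrix $S(\omega)$. For $0<\omega<\omega_{\max}$ there are two normal channels, $u$ and $d1$, and an anomalous one, $d2$:
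\begin{equation}\label{eq:S}
\begin{bmatrix}\hat\gamma_{u-\rm out}\\ \hat\gamma_{d1-\rm out}\\ \hat\gamma^\dagger_{d2-\rm out}\end{bmatrix}
=S\begin{bmatrix}\hat\gamma_{u-\rm in}\\ \hat\gamma_{d1-\rm in}\\ \hat\gamma^\dagger_{d2-\rm in}\end{bmatrix},
\qquad S^\dagger\eta S=\eta={\rm diag}(1,1,-1).
\end{equation}
The spontaneous Hawking and Andreev spectra are $|S_{ud2}|^2$ and $|S_{d1d2}|^2$.

The state of the field is arbitrary unless we say otherwise. By the \emph{thermal state} we mean the one used in Refs.~\cite{Macher,Thesis,Ciliberto}. It is Gaussian and incoherent in the incoming channels, with occupations
\begin{equation}\label{eq:thermal}
\bar n_i(\omega)=\frac{1}{e^{\Omega_i(\omega)/T}-1},
\end{equation}
where $\Omega_i$ is the comoving frequency.

\subsection{Wave packets}

Let $f(\omega)$ be a normalized envelope with compact support in $(0,\omega_{\max})$. We define
\begin{equation}
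N_j=\int d\omega\,|f|^2|S_{jd2}|^2,\qquad j=u,d1,d2 .
\end{equation}
Pseudo-unitarity gives $N_{d2}=1+N_u+N_{d1}$. Assuming $N_u,N_{d1}>0$, we introduce one incoming and three outgoing normalized modes,
\begin{equation}
\begin{gathered}
\hat b^\dagger=\int d\omega\, f\,\hat\gamma^\dagger_{d2-\rm in},\\
\hat a_I=-\frac{1}{\sqrt{N_I}}\int d\omega\, fS^*_{Id2}\,\hat\gamma_{I-\rm out},\qquad
\hat a^\dagger_{d2}=\frac{1}{\sqrt{N_{d2}}}\int d\omega\, fS^*_{d2d2}\,\hat\gamma^\dagger_{d2-\rm out},
\end{gathered}
\end{equation}
with $I=u,d1$. The last row of $S^{-1}=\eta S^\dagger\eta$ then gives the operator identity
\begin{equation}\label{eq:identity}
\hat b^\dagger=\sqrt{N_u}\,\hat a_u+\sqrt{N_{d1}}\,\hat a_{d1}+\sqrt{N_{d2}}\,\hat a^\dagger_{d2}.
\end{equation}
The incoming channels $u$ and $d1$ do not appear in it. Whatever they carry cancels from this combination of outgoing modes, whose fluctuations are fixed by the single number
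\begin{equation}
\nu=\langle\hat b^\dagger\hat b\rangle .
\end{equation}

\section{General relation between quadratic correlations and nonlocality}\label{sec:general}

In this section $\hat\rho$ is any state of three bosonic modes, each held by a different observer. We keep the labels $u,d1,d2$.

\subsection{Bilocal weight}

The observers choose settings $x_j$ and obtain outcomes $o_j$, with distribution $P(o|x)$. Let $j',j''$ be the two observers other than $j$. A distribution is called $j$-local if it has the form
\begin{equation}\label{eq:jlocal}
P_j(o|x)=\int d\mu(\lambda)\,p_\lambda(o_j|x_j)\,q_\lambda(o_{j'},o_{j''}|x_{j'},x_{j''}).
\end{equation}
As in the original definition of Svetlichny, $q_\lambda$ is unrestricted, so $j'$ and $j''$ may even communicate. Mixtures of distributions of the three types are called bilocal.

Following Refs.~\cite{EPR2,Aolita}, consider all decompositions
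\begin{equation}\label{eq:decomposition}
P=\sum_j\pi_jP_j+\Big(1-\sum_j\pi_j\Big)Q,\qquad \pi_j\geq0,\quad \sum_j\pi_j\leq 1,
\end{equation}
where $P_j$ is $j$-local and $Q$ is an arbitrary distribution. The \emph{bilocal weight} of $P$ is the supremum of $\sum_j\pi_j$. We denote by $w$ its infimum over all local measurements on $\hat\rho$. We define $w_j$ in the same way, with $\pi_j$ in place of the sum. If $w<1$, the state is genuinely tripartite nonlocal. It is then also genuinely tripartite entangled, and this is certified without trusting the detectors. Full nonlocality means $w=0$.

\subsection{Cauchy-Schwarz inequalities for three modes}

Write $(\hat A_u,\hat A_{d1},\hat A_{d2})=(\hat a_u,\hat a_{d1},\hat a^\dagger_{d2})$. For each $j$ we consider a combination
\begin{equation}\label{eq:Z}
\hat Z=\hat A_j+\sum_{i\neq j}\alpha_i\hat A_i,\qquad
\sigma_j^2=\tfrac12\langle\hat Z^\dagger\hat Z+\hat Z\hat Z^\dagger\rangle ,
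\end{equation}
where the complex coefficients $\alpha_i$ may depend on $j$. The quantity $\sigma_j^2$ is an inference variance of the kind used for steering \cite{Reid,HeReid}. With $\alpha_j=1$, it equals $\alpha^\dagger\Gamma\alpha$, where
\begin{equation}
\Gamma=\frac12+\begin{bmatrix}
g_{uu}&g_{ud1}&c^*_{ud2}\\
g^*_{ud1}&g_{d1d1}&c^*_{d1d2}\\
c_{ud2}&c_{d1d2}&g_{d2d2}
\end{bmatrix},\qquad
g_{il}=\langle\hat a_i^\dagger\hat a_l\rangle,\quad c_{il}=\langle\hat a_i\hat a_l\rangle .
\end{equation}
When these correlations are finite, the best coefficients give $\sigma_j^2=1/(\Gamma^{-1})_{jj}$.

A state with a positive Glauber-Sudarshan function has $\Gamma-1/2\geq0$. The quadratic CS inequalities of Ref.~\cite{Thesis} express the positivity of the $2\times2$ principal minors of this matrix. The full matrix inequality also implies $\sigma_j^2\geq1/2$, so a small $\sigma_j^2$ is a strong three-mode CS violation.

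The rest of this section proves that such a violation forces nonlocality. \emph{For every state and every choice of the coefficients,}
\begin{equation}\label{eq:general}
\boxed{\;w_j\leq180\,\sigma_j^2,\qquad w\leq180\,(\sigma_u^2+\sigma_{d1}^2+\sigma_{d2}^2).\;}
\end{equation}
\emph{If all the quadratures of each $\hat Z$ are centered Gaussian variables of variance $\sigma_j^2$, then also}
\begin{equation}\label{eq:gaussian}
\boxed{\;w_j\leq F\Big(\frac1{2\sigma_j^2}\Big),\qquad w\leq\sum_jF\Big(\frac1{2\sigma_j^2}\Big),\qquad
F(R)=\frac{2100}{R^{3/2}}\,e^{-0.151R}.\;}
\end{equation}

\subsection{Periodic windows for three quadratures}

Let $\zeta=e^{2\pi i/3}$. For a linear combination $\hat O$ of mode operators we define
\begin{equation}
\hat X_k[\hat O]=\frac{\zeta^{-k}\hat O+\zeta^k\hat O^\dagger}{\sqrt2},\qquad k=0,1,2 ,
\end{equation}
with $k$ understood modulo 3. Fix $j$ and abbreviate $\hat X_k=\hat X_k[\hat A_j]$. Then $[\hat X_k,\hat X_l]=\pm i\sqrt3/2$ for $k\neq l$. We choose the period
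\begin{equation}
\Lambda=\big(4\sqrt3\,\pi\big)^{1/2},\qquad\Lambda^2=21.76\ldots,
\end{equation}
and let $\chi$ be the characteristic function of $[-\Lambda/8,\Lambda/8)+\Lambda\mathbb Z$. Given any three real centers $s_k$, the windows are the projectors $\hat\Pi_k=\chi(\hat X_k-s_k)$. They satisfy
\begin{equation}\label{eq:unbiased}
\hat\Pi_k\hat\Pi_l\hat\Pi_k=\tfrac14\hat\Pi_k\qquad(k\neq l).
\end{equation}

This is the unbiasedness found in Refs.~\cite{Tasca,Paul}, and we recall the short proof. Put $\hat U=\exp[2\pi i(\hat X_l-s_l)/\Lambda]$. The Fourier series of $\chi$ gives
\begin{equation}
\hat\Pi_l=\frac14+\sum_{m\neq0}\frac{\sin(\pi m/4)}{\pi m}\,\hat U^m .
\end{equation}
The Ces\`aro means converge strongly, because they are bounded and converge almost everywhere on the absolutely continuous spectrum of $\hat X_l$. The operator $\hat U$ translates $\hat X_k$ by $\pm\sqrt3\pi/\Lambda=\pm\Lambda/4$. If $m$ is not a multiple of 4, the translated window is disjoint from the original one, so $\hat\Pi_k\hat U^m\hat\Pi_k=0$. If $m\neq0$ is a multiple of 4, its Fourier coefficient vanishes. Only the constant term is left, which proves Eq.~\eqref{eq:unbiased}.

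\subsection{Exclusion measurement}

We now build a three-outcome measurement on mode $j$ whose outcome $k$ never occurs for a state inside window $k$. It is an operator version of the construction of Ref.~\cite{CFS} for three vectors.

Let $\mathcal H$ be the Hilbert space of the mode. For vectors $\psi_k$ in the range of $\hat\Pi_k$, define
\begin{equation}
\phi_k=\frac{\psi_{k+1}+2\hat\Pi_{k+1}\psi_{k+2}}{\sqrt2}.
\end{equation}
Equation \eqref{eq:unbiased} gives $\|2\hat\Pi_{k+1}\psi_{k+2}\|=\|\psi_{k+2}\|$. Hence
\begin{equation}
\sum_k\|\phi_k\|^2=\sum_k\Big(\tfrac12\|\psi_{k+1}\|^2+\tfrac12\|\psi_{k+2}\|^2+2\,{\rm Re}\langle\psi_{k+1}|\psi_{k+2}\rangle\Big)=\|\psi_0+\psi_1+\psi_2\|^2 .
\end{equation}
The map $\hat W:\psi_0+\psi_1+\psi_2\mapsto(\phi_0,\phi_1,\phi_2)$ is therefore well defined and isometric. We extend it by continuity to the closure of its domain, and by zero to the orthogonal complement. With $\hat Q_k$ the projector onto component $k$ of $\mathcal H\oplus\mathcal H\oplus\mathcal H$, set
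\begin{equation}\label{eq:povm}
\hat E_k=\hat W^\dagger\hat Q_k\hat W+\tfrac13(1-\hat W^\dagger\hat W).
\end{equation}
These operators are positive and add up to the identity. Since $\phi_k$ does not involve $\psi_k$, we have $\hat E_k\hat\Pi_k=0$. It follows that
\begin{equation}\label{eq:exclusion}
\hat E_k=(1-\hat\Pi_k)\hat E_k(1-\hat\Pi_k)\leq1-\hat\Pi_k .
\end{equation}

\subsection{Bell inequality}\label{subsec:bell}

Take an integer $M\geq5$, a bin width $\ell=\Lambda/M$ and an offset $y_0\in[0,\ell)$. The $M$ sets
\begin{equation}
B_r=y_0+r\ell+[-\ell/2,\ell/2)+\Lambda\mathbb Z,\qquad r=0,\dots,M-1,
\end{equation}
form a partition of the real line. The test for observer $j$ uses the following measurements.

Observer $j$ has $M^3$ settings $\mathbf r=(r_0,r_1,r_2)$. For each one, this observer performs the measurement \eqref{eq:povm} with centers $s_k=y_0+r_k\ell$. Each of the other observers, $i=j',j''$, has three settings $k$ and measures the quadrature $\hat X_k[\alpha_i\hat A_i]$. From their outcomes we form $Y=-o_{j'}-o_{j''}$, and we define
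\begin{equation}\label{eq:Ij}
\mathcal I_j=\sum_{\mathbf r}\sum_{k=0}^2P\big(o_j=k,\ Y\in B_{r_k}\,\big|\,\mathbf r,k,k\big).
\end{equation}
No events are discarded, and no setting depends on another observer's outcome.

The functional $\mathcal I_j$ is linear in $P$ and nonnegative for every distribution. Now take a $j$-local distribution and fix $\lambda$ in Eq.~\eqref{eq:jlocal}. Let $q_k(r)$ be the probability that $Y\in B_r$ when the pair has settings $(k,k)$. Then
\begin{equation}\label{eq:localbound}
\sum_{\mathbf r}\sum_kp_\lambda(k|\mathbf r)\,q_k(r_k)\geq\sum_{\mathbf r}\min_kq_k(r_k)\geq\sum_{\mathbf r}q_0(r_0)q_1(r_1)q_2(r_2)=1 .
\end{equation}
Averaging over $\lambda$ gives $\mathcal I_j\geq1$.

We finally give every observer the settings of all three tests. Each term $P_j$ in Eq.~\eqref{eq:decomposition} contributes at least $\pi_j$ to $\mathcal I_j$, and no term contributes negatively. Thus
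\begin{equation}\label{eq:wI}
w_j\leq\mathcal I_j,\qquad w\leq\mathcal I_u+\mathcal I_{d1}+\mathcal I_{d2}.
\end{equation}
In particular, $\mathcal I_u+\mathcal I_{d1}+\mathcal I_{d2}\geq1$ is a Bell inequality for all bilocal models.

\subsection{Quantum value}

We evaluate $\mathcal I_j$ in the state $\hat\rho$. The operators $\hat X_k$ and $\hat Y_k=-\sum_{i\neq j}\hat X_k[\alpha_i\hat A_i]$ act on different modes. They have a joint distribution, and their difference is $\hat D_k=\hat X_k[\hat Z]$.

Insert the bound \eqref{eq:exclusion} in Eq.~\eqref{eq:Ij}. Each term then depends on $\mathbf r$ only through $r_k$, and the other two indices give a factor $M^2$:
\begin{equation}\label{eq:Ibound}
\mathcal I_j\leq M^2\sum_k\sum_r{\rm Prob}\big[\,Y_k\in B_r,\ \chi(X_k-y_0-r\ell)=0\,\big].
\end{equation}
Let $e_k\in[-\ell/2,\ell/2)$ be the value of $Y_k-y_0$ modulo $\ell$. For fixed $k$, the events in Eq.~\eqref{eq:Ibound} are disjoint, and each implies $|e_k+D_k|\geq\Lambda/8$. Define the margin
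\begin{equation}
t=\frac\Lambda8-\frac\ell2>0 .
\end{equation}
If $y_0$ is drawn uniformly, then $e_k$ is uniform for any fixed values of $X_k$ and $Y_k$. The conditional probability that $|e_k+D_k|\geq\Lambda/8$ is then at most $(|D_k|-t)_+/\ell$, where $(y)_+=\max(y,0)$. Some offset does at least as well as the average, and for that offset
\begin{equation}\label{eq:master}
\mathcal I_j\leq\frac{M^3}{\Lambda}\sum_{k=0}^2\big\langle(|\hat D_k|-t)_+\big\rangle .
\end{equation}

For an arbitrary state we use $(|D|-t)_+\leq D^2/4t$. The terms $\hat Z^2$ and $\hat Z^{\dagger2}$ cancel in $\sum_k\hat D_k^2$, because $\sum_k\zeta^{2k}=0$. Hence $\sum_k\langle\hat D_k^2\rangle=3\sigma_j^2$. With $M=6$ we have $t=\Lambda/24$, and
\begin{equation}
\mathcal I_j\leq\frac{3888}{\Lambda^2}\,\sigma_j^2\leq180\,\sigma_j^2 .
\end{equation}
Together with Eq.~\eqref{eq:wI}, this proves Eq.~\eqref{eq:general}.

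In the Gaussian case, put $z=t/\sigma_j$. Then
\begin{equation}
\big\langle(|\hat D_k|-t)_+\big\rangle=\frac{2\sigma_j}{\sqrt{2\pi}}\int_0^\infty dy\,y\,e^{-(z+y)^2/2}\leq\frac{2\sigma_j}{\sqrt{2\pi}}\frac{e^{-z^2/2}}{z^2}.
\end{equation}
With $M=12$ we have $t=\Lambda/12$, and Eq.~\eqref{eq:master} becomes
\begin{equation}
\mathcal I_j\leq\frac{864}{\sqrt{2\pi}}\frac{e^{-z^2/2}}{z^3},\qquad
z^2=\frac{\Lambda^2}{72}\,\frac{1}{2\sigma_j^2}>\frac{0.302}{2\sigma_j^2}.
\end{equation}
Since $864/(\sqrt{2\pi}\,0.302^{3/2})<2100$, this proves Eq.~\eqref{eq:gaussian}.

\section{Criteria for nonlocality of Hawking radiation}\label{sec:hawking}

\subsection{Arbitrary incoming states}

By Eq.~\eqref{eq:identity}, the operator $\hat Z=\hat b^\dagger/\sqrt{N_j}$ has the form \eqref{eq:Z}, with $\sigma_j^2=(\nu+1/2)/N_j$. The relevant figures of merit are therefore
\begin{equation}
R_j=\frac{N_j}{2\nu+1}.
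\end{equation}
Equation \eqref{eq:general} now gives our main result. \emph{For every scattering matrix and every state of the field with finite $\nu$, the three outgoing wave packets satisfy}
\begin{equation}\label{eq:main}
\boxed{\;w_j\leq\frac{90}{R_j},\qquad w\leq\sum_j\frac{90}{R_j}\leq\frac{270\,(2\nu+1)}{N},\qquad N=\min(N_u,N_{d1}).\;}
\end{equation}
The incoming channels may be non-Gaussian and correlated with one another, and the occupations of $u$ and $d1$ may be arbitrarily large.

If the reduced state of the single mode $\hat b$ is thermal, as it is for the state \eqref{eq:thermal}, then Eq.~\eqref{eq:gaussian} applies:
\begin{equation}\label{eq:mainthermal}
w_j\leq F(R_j),\qquad w\leq\sum_jF(R_j).
\end{equation}
The function $F$ is decreasing, with $F(21)<1$ and $F(26)<1/3$. Hence $N_u\geq21(2\nu+1)$ guarantees Bell nonlocality across the horizon, and $N\geq26(2\nu+1)$ guarantees genuine tripartite nonlocality.

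\subsection{Entanglement threshold and optimality}

We next show that the dependence on $\nu/N$ cannot be improved. Let $I$ be one of the normal channels and $I'$ the other. Equation \eqref{eq:identity} can be written as
\begin{equation}\label{eq:split}
\hat b=\sqrt{N_I}\,\hat a_I^\dagger+\sqrt{N_I+1}\,\hat d,\qquad
\hat d=\frac{\sqrt{N_{I'}}\,\hat a^\dagger_{I'}+\sqrt{N_{d2}}\,\hat a_{d2}}{\sqrt{N_I+1}},\qquad[\hat d,\hat d^\dagger]=1 .
\end{equation}
Consider a product state of mode $I$ and the other two, and write $\Delta\hat O=\hat O-\langle\hat O\rangle$. The standard variance argument \cite{vanLoock} gives
\begin{equation}
\nu\geq\langle\Delta\hat b^\dagger\Delta\hat b\rangle=N_I\langle\Delta\hat a_I\Delta\hat a_I^\dagger\rangle+(N_I+1)\langle\Delta\hat d^\dagger\Delta\hat d\rangle\geq N_I .
\end{equation}
For a product of $d2$ and the two normal modes, the same computation gives $\nu\geq N_u+N_{d1}$. Since $\nu$ is linear in the state, every mixture of such products has $\nu\geq N$. The radiation is thus genuinely tripartite entangled whenever $\nu<N$.

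This threshold is attained. Choose $I$ with $N_I=N$. Let $\hat\rho_1$ be the product of the vacuum of $\hat a_I$ and a state of the other two modes that is annihilated by $\hat d$. By Eq.~\eqref{eq:split}, it has $\nu=N$, and all its statistics are $I$-local. Completed with the vacuum of the remaining outgoing modes, it defines an incoming state through $S^{-1}$.

Now mix $\hat\rho_1$, with probability $p$, and the incoming vacuum, with probability $1-p$. The mixture has $\nu=pN$ and $w\geq p$. Let $w_{\max}(\nu)$ be the supremum of $w$ over all states with $\langle\hat b^\dagger\hat b\rangle\leq\nu$. Combining this example with Eq.~\eqref{eq:main}, we find
\begin{equation}\label{eq:optimal}
\min\Big(1,\frac\nu N\Big)\leq w_{\max}(\nu)\leq\min\Big(1,1080\,\frac\nu N\Big),\qquad\nu\geq\frac12 .
\end{equation}
In this range, no Bell test can improve the state-independent bound \eqref{eq:main} by more than a constant factor.

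\subsection{Low-frequency limit}

It remains to show that the $R_j$ become large in an actual black hole. The $1/\omega$ growth of the spontaneous spectra is known from solvable models \cite{Larre} and from matched asymptotic expansions \cite{Coutant}. Appendix \ref{app:low} proves the form that we need for all the flows of Sec.~\ref{sec:model}:
\begin{equation}\label{eq:low}
\liminf_{\omega\to0^+}\,\omega|S_{ud2}|^2>0,\qquad
\lim_{\omega\to0^+}\frac{|S_{d1d2}|^2}{|S_{ud2}|^2}=\kappa\equiv\frac{(v_uc_u-v_dc_d)^2}{4v_uc_uv_dc_d}.
\end{equation}

If the coupling $g$ is constant, then $vc=Jg/c$. Moreover $c_u\neq c_d$, since equal sound speeds would imply equal densities and equal Mach numbers. Hence $\kappa>0$ for every black hole created by an external potential. The same holds for the flat profile, where $v_u=v_d$ and $c_u>c_d$.

Assume $\kappa>0$, and let the envelope $f$ be supported at frequencies below $\varepsilon$. By Eq.~\eqref{eq:low}, there is a constant $C>0$, depending only on the flow, such that $N\geq C/\varepsilon$ for all sufficiently small $\varepsilon$. For any state,
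\begin{equation}\label{eq:lowgeneral}
w\leq\frac{270\,(2\nu+1)}{C}\,\varepsilon .
\end{equation}

In the thermal state $\bar n_u$ diverges as $\omega\to0$, but it does not enter our bounds. The anomalous incoming wave has a finite wave vector in this limit, and its comoving frequency tends to
\begin{equation}
\Omega_0=2v_d\sqrt{v_d^2-c_d^2}>0 .
\end{equation}
For small $\varepsilon$ we have $\Omega_{d2}\geq\Omega_0/2$ on the support of $f$, so $2\nu+1\leq\coth(\Omega_0/4T)$. Equation \eqref{eq:mainthermal} then yields
\begin{equation}\label{eq:lowthermal}
\boxed{\;w\leq3F\Big(\frac C\varepsilon\tanh\frac{\Omega_0}{4T}\Big).\;}
\end{equation}

\emph{At every finite temperature, all wave packets of sufficiently low frequency are therefore genuinely tripartite nonlocal, with a bilocal weight that is exponentially small in $1/\varepsilon$.} If the observers may choose the packet, the infimum of $w$ is zero, so the radiation as a whole is fully nonlocal. By Eq.~\eqref{eq:lowgeneral}, full nonlocality also holds for any state in which $\nu$ stays bounded at low frequency.

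A position-dependent coupling can be tuned to give $\kappa=0$. In that case we make no claim about $w$. The first relation in Eq.~\eqref{eq:low} still gives $w_u\to0$, which is full nonlocality between the two sides of the horizon.

\subsection{Final remarks}

Table \ref{table} collects the criteria. They are consistent with the negative results of earlier work. The CS test of Ref.~\cite{Thesis} uses only the pair $u,d2$, while the cancellation in Eq.~\eqref{eq:identity} needs all three outgoing modes. The tests of Refs.~\cite{Ciliberto,Adesso} use observables built from the parity, whose correlations are lost together with the purity of the state. The purity of the thermal state at frequency $\omega$ is $\prod_i(2\bar n_i+1)^{-1}$, which vanishes as $\omega\to0$. Our test depends on the single quiet mode $\hat b$, so it is unaffected by this loss.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}
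\hline
State of $\hat b$ & Condition & Consequence\\
\hline
Any & $N>\nu$ & Genuine tripartite entanglement (sharp)\\
Any & $N_u>90(2\nu+1)$ & Bell nonlocality across the horizon\\
Thermal & $N_u\geq21(2\nu+1)$ & Bell nonlocality across the horizon\\
Any & $N>270(2\nu+1)$ & Genuine tripartite nonlocality\\
Thermal & $N\geq26(2\nu+1)$ & Genuine tripartite nonlocality\\
Any & $N/(2\nu+1)\to\infty$ & $w\to0$\\
\hline
\end{tabular}
\caption{Sufficient conditions in terms of the spontaneous spectra and the anomalous incoming occupation. The state of all other incoming modes is arbitrary in every row.}
\label{table}
\end{table}

\section{Experimental remarks}\label{sec:exp}

The violation survives a small amount of loss. Suppose that each outgoing packet is mixed with vacuum, with transmissivity $\tau$. Keeping the same coefficients in Eq.~\eqref{eq:Z}, we obtain
\begin{equation}\label{eq:loss}
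\sigma_j^2=\tau\,\frac{\nu+1/2}{N_j}+(1-\tau)\,\frac{N_u+N_{d1}+N_{d2}}{2N_j}.
\end{equation}
For the thermal state the noise is still Gaussian, and $\sigma_j^2\leq1/52$ for all $j$ is sufficient. As $\varepsilon\to0$, the first term vanishes and the second has a limit that does not depend on $T$.

As an example, take the waterfall with $c_u=1$ and $v_u=1/2$ studied in Ref.~\cite{Thesis}. It has $v_d=2$ and $c_d=1/2$, so $\kappa=1/8$. The largest limit in Eq.~\eqref{eq:loss} is $9(1-\tau)$, and a loss of $0.2\%$ is tolerated at any temperature. To leading order in the frequency, $|S_{ud2}|^2\simeq0.13/\omega$ \cite{Larre}. Since $\Omega_0\simeq7.7$, the occupation $\nu$ is negligible even at $T=1$. The condition $N\geq26(2\nu+1)$ then corresponds to the estimate $\omega\lesssim6\times10^{-4}$.

Such packets extend over thousands of healing lengths. In addition, the measurement \eqref{eq:povm} is non-Gaussian, and we do not propose an implementation for phonons. The results thus concern the state that the horizon emits, within the Bogoliubov theory of an infinite flow. They do not provide a protocol for present condensates.

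\section{Conclusions and outlook}\label{sec:conclusions}

We have shown that a sufficiently strong three-mode CS violation implies genuine tripartite Bell nonlocality in any quantum state. For a sonic black hole, the resulting criterion compares the spontaneous spectra with the occupation of the anomalous incoming channel, and its scaling is optimal for $\nu\geq1/2$. Every horizon created by an external potential meets the criterion at low frequency. Heating narrows the frequency range in which the criterion holds, but it never removes the nonlocality.

The numerical constants have not been optimized. The exact threshold for nonlocality lies between the sharp entanglement threshold $N=\nu$ and the sufficient conditions of Table \ref{table}, and it remains open. Narrowing this gap, or finding a simpler exclusion measurement, could bring the test within reach of resonant structures \cite{deNova2014}, whose spectra are large at finite frequency. Equations \eqref{eq:general} and \eqref{eq:gaussian} do not refer to condensates, so they also apply to optical and microwave sources of three-mode squeezing.

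\appendix

\section{Low-frequency behavior of the spontaneous spectra}\label{app:low}

Here we prove Eq.~\eqref{eq:low}. The value of $\kappa$ agrees with the scattering coefficients of Ref.~\cite{Coutant}. The argument below needs no nondegeneracy assumption on the zero-frequency solutions.

\subsection{Hydrodynamic variables and asymptotic channels}

Write the two components of a Bogoliubov-de Gennes spinor of frequency $\omega$ as $\Psi_0(\varrho+i\varphi)$ and $\Psi_0^*(\varrho-i\varphi)$. Define $p=n\varrho'$, $\delta J=2J\varrho+n\varphi'$ and $\delta\mu=i\omega\varphi$. The linearized continuity and phase equations become a first-order system for $y=(\varrho,p,\delta J,\delta\mu)$:
\begin{equation}\label{eq:system}
\begin{aligned}
\varrho'&=p/n,& p'&=4n(c^2-v^2)\varrho+2(v\,\delta J-n\,\delta\mu),\\
\delta J'&=2i\omega n\varrho,\qquad& \delta\mu'&=i\omega(\delta J/n-2v\varrho).
\end{aligned}
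\end{equation}
The potential has dropped out, $y$ is continuous across delta barriers, and the system is regular at $\omega=0$. The quasiparticle current equals $2\mathcal F/\omega$, where
\begin{equation}
\mathcal F={\rm Re}(\delta\mu^*\delta J)+\omega\,{\rm Im}(\varrho^*p).
\end{equation}
Each $|S_{jd2}|^2$ is the ratio of the values of $|\mathcal F|$ carried by the outgoing wave $j$ and by the incoming wave $d2$.

In a homogeneous region the solutions are
\begin{equation}
y=e^{ikx}\big(1,\ ikn,\ 2ns,\ 2s(s-v)\big),\qquad s=\frac\omega k,\qquad(s-v)^2=c^2+\frac{k^2}4 .
\end{equation}
As $\omega\to0$, the four roots split into two pairs.

The acoustic pair has $k\to0$ and $s\to v\pm c$. We normalize it by $\delta\mu=1$, so that both $\delta J$ and $\mathcal F$ tend to $\pm\mathcal Y$, with $\mathcal Y=n/c$. The upper sign corresponds to $u$-in upstream and to $d1$-out downstream. The lower sign corresponds to $u$-out and $d2$-out.

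The other pair has $k\to\pm2\sqrt{v^2-c^2}$ and $s=O(\omega)$. We normalize it by $\varrho=1$. Upstream, it consists of an evanescent and a growing wave. Downstream, with $k_0=2\sqrt{v_d^2-c_d^2}$, it consists of $d2$-in ($k\to k_0$) and $d1$-in ($k\to-k_0$), which carry $\mathcal F=\pm\omega n_dk_0[1+o(1)]$.

On each side, the four normalized vectors have linearly independent limits. The asymptotic coefficient matrices $L_u(\omega)$ and $L_d(\omega)$ of Eq.~\eqref{eq:system} are therefore diagonalizable, with bases that are continuous on a closed interval $[0,\omega_0]$.

\subsection{Continuity of the solutions}

On each half-line we write Eq.~\eqref{eq:system} as $y'=[L+G(x)]y$, where $\|G\|$ is bounded by an integrable function independent of $\omega\in[0,\omega_0]$.

Downstream, $e^{\pm L_dx}$ is uniformly bounded. By Gronwall's inequality, the limit of $e^{-L_dx}y(x)$ as $x\to\infty$ exists. It is an invertible linear function of $y(0)$, and by dominated convergence it is continuous in $\omega$. We denote its components along $d1$-out, $d2$-out, $d2$-in and $d1$-in by $\mathcal A_+$, $\mathcal A_-$, $\mathcal B_+$ and $\mathcal B_-$.

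Upstream, let $\mathcal P$ be the spectral projector of $L_u$ onto the evanescent wave. On bounded continuous functions on $(-\infty,x_0]$, define
\begin{equation}
(Ky)(x)=\int_{-\infty}^xdx'\,e^{L_u(x-x')}(1-\mathcal P)G(x')y(x')-\int_x^{x_0}dx'\,e^{L_u(x-x')}\mathcal P\,G(x')y(x').
\end{equation}
Both projected propagators are uniformly bounded on their ranges of integration. Hence $\|K\|\leq1/2$ if $x_0$ is sufficiently negative, and $Ky\to0$ as $x\to-\infty$.

A bounded function $y$ solves Eq.~\eqref{eq:system} if and only if $y-Ky$ is a bounded solution of the homogeneous problem, that is, a combination of the $u$-in, $u$-out and evanescent waves. Let $y^{\rm out}$ and $y^{\rm ev}$ be the solutions obtained by applying $(1-K)^{-1}$ to the last two waves. At each $x$, the terms of the Neumann series are continuous in $\omega$, and the series converges uniformly. The downstream amplitudes of both solutions are thus continuous on $[0,\omega_0]$.

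\subsection{The anomalous scattering state}

At $\omega=0$, Eq.~\eqref{eq:system} shows that $\delta J$ and $\delta\mu$ are constant. For $y^{\rm ev}$, which decays upstream, both vanish, so $\mathcal A_\pm=0$. The quantity ${\rm Im}(\varrho^*p)$ is then constant as well, and it also vanishes. Its downstream value is $n_dk_0(|\mathcal B_+|^2-|\mathcal B_-|^2)$. Since $y^{\rm ev}$ is not the zero solution, we conclude that $\mathcal B_-[y^{\rm ev}]\neq0$. By continuity, this remains true for small $\omega$.

We can therefore define
\begin{equation}
y=y^{\rm out}-\frac{\mathcal B_-[y^{\rm out}]}{\mathcal B_-[y^{\rm ev}]}\,y^{\rm ev}.
\end{equation}
Up to a factor, this is the only bounded solution without incoming $u$ and $d1$ waves, so it is the $d2$ scattering state. Its $u$-out amplitude is 1, and its downstream amplitudes are continuous at $\omega=0$. Comparing fluxes gives
\begin{equation}\label{eq:fluxes}
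|S_{ud2}|^2=\frac{\mathcal Y_u+o(1)}{\omega\,n_dk_0\,|\mathcal B_+|^2},\qquad
\frac{|S_{d1d2}|^2}{|S_{ud2}|^2}\to\frac{\mathcal Y_d}{\mathcal Y_u}\,|\mathcal A_+(0)|^2 .
\end{equation}
Since $\mathcal B_+$ is bounded, the first relation in Eq.~\eqref{eq:low} follows.

Finally, at $\omega=0$ this solution has $\delta\mu=1$ and $\delta J=-\mathcal Y_u$ everywhere. Downstream, this means
\begin{equation}
\mathcal A_++\mathcal A_-=1,\qquad\mathcal Y_d(\mathcal A_+-\mathcal A_-)=-\mathcal Y_u ,
\end{equation}
so that $\mathcal A_+(0)=(\mathcal Y_d-\mathcal Y_u)/2\mathcal Y_d$. Inserting this value in Eq.~\eqref{eq:fluxes} and using $\mathcal Y=J/(vc)$ gives the second relation in Eq.~\eqref{eq:low}.

\end{document}
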